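# Moser reduction of integrable Pfaffian systems in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbas, Barkatou and Maddah proved that a completely integrable Pfaffian system with normal crossings in two variables can be made Moser-irreducible without losing its normal crossings. The known extension to more variables assumes that certain modules are free. We remove this assumption. We also bound the degree of the transformation and the required input precision, independently of the number of variables and of the exponents of the system. For each variable, the transformation is obtained from one ordinary differential system and one linear system with unit pivots. An example in three variables shows that the usual shearing steps cannot achieve this reduction.

## 1. Introduction

### 1.1 Setting

Let $k$ be an algebraically closed field of characteristic zero, $R=k[[x_1,\dots,x_m]]$, $\delta_i=x_i\,\partial/\partial x_i$, and $n\ge2$. A *completely integrable Pfaffian system with normal crossings* is a system

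$$\delta_iY=A_iY,\qquad A_i\in x_i^{-p_i}\mathrm{Mat}_n(R),\quad p_i\ge0\qquad(1\le i\le m),\tag{1}$$

whose operators $\nabla_i=\delta_i-A_i$ commute. The least admissible $p_i$ is the *Poincaré rank* of $A_i$.

The substitution $Y=TZ$ replaces $A_i$ by $T[A_i]=T^{-1}(A_iT-\delta_iT)$. We call $T$ *compatible* if the new system again has the form (1) and no Poincaré rank increases.

Let $\mathcal O_i$ be the power series ring in the variables other than $x_i$, and let $F_i$ be an algebraic closure of its fraction field. We regard $A_i$ as an ordinary system over $F_i((x_i))$.

For a field $E$, a matrix $A\in\mathrm{Mat}_n(E((x)))$ and an integer $j\ge0$, put

$$\iota_j(A)=\dim_E\big(E[[x]]^n+x^jA\,E[[x]]^n\big)\big/E[[x]]^n .$$

By the Smith normal form, this is the largest pole order of a minor of $x^jA$, or $0$ if there is no pole. It is unchanged by transformations in $GL_n(E[[x]])$.

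The Poincaré rank is the least $p$ with $\iota_p(A)=0$. If $p\ge1$, the leading coefficient of $A$ has rank $r=\iota_{p-1}(A)$, and the *Moser rank* is $p+r/n$. The system is *Moser-irreducible* if $p=0$ or no transformation lowers its Moser rank.

Let $\sigma_1,\dots,\sigma_n\ge0$ be the *slopes* of $A$, that is, the degrees in $1/x$ of its exponential parts. They are invariant under all transformations, and

$$\iota_j(A)\ \ge\ \sum_{l=1}^n\max(0,\sigma_l-j).\tag{2}$$

This goes back to [GL] and is reproved in Lemma 2. Call $A$ **minimal** if equality holds in (2) for every $j\ge0$. A minimal system has the least possible Poincaré rank and is Moser-irreducible. In one variable, such forms are related to Deligne's good lattices [De] and to super-irreducible forms [HW].

### 1.2 Previous results

For $m=2$, Barkatou and LeRoux [BL] gave a compatible reduction to the least Poincaré ranks. Abbas, Barkatou and Maddah [ABM] proved Moser's criterion with compatible transformations, again for $m=2$. Their reduction in $x_i$ is a sequence of compatible steps, each either in $GL_n(\mathcal O_i)$ or a *shearing* $\mathrm{diag}(x_i^{\alpha_1},\dots,x_i^{\alpha_n})$. They also showed that the exponential parts can be read on the coordinate axes.

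Barkatou, Jaroschek and Maddah [BJM] extended the result on exponential parts to all $m$. They extended Moser reduction under freeness hypotheses on certain $\mathcal O_i$-modules, including the column module of the leading coefficient. These hypotheses are automatic for $m=2$. To my knowledge, this is the best previous result on compatible Moser reduction.

There is also a structural theory. After ramification, (1) has a Hukuhara–Turrittin normal form [CG, EL]. From this form and the descent used for Deligne–Malgrange lattices [Ma], one can deduce the bare existence of an equivalent system (1) with least Poincaré ranks. I do not claim that existence statement as new. It gives no bounds in terms of $n$ and $p_i$, because the distance from $R^n$ to a Deligne–Malgrange lattice depends on the exponents.

### 1.3 New results

In Theorems A and B, fix $i$ and write $x,\delta,A,p,\mathcal O,F$ for $x_i,\delta_i,A_i,p_i,\mathcal O_i,F_i$. Let $\mathfrak m$ be the maximal ideal of $\mathcal O$. A bar denotes reduction modulo $\mathfrak m$, that is, restriction to the $x$-axis. Put

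$$d=2n^2p .$$

**Theorem A.** For every system (1) there is $T\in\mathrm{Mat}_n(\mathcal O[x])$, of degree at most $d$ and with $x^dT^{-1}\in\mathrm{Mat}_n(R)$, such that:

1. $T$ is compatible, and $\iota_j(T[A_{i'}])=\iota_j(A_{i'})$ for all $j$ and all $i'\ne i$.
2. $T[A]$ and its restriction to the $x$-axis are both minimal, with the same numbers $\iota_j$.

**Theorem B.** Let $p\ge1$. From the ordinary system $\bar A$ alone one obtains a matrix $T_0\in\mathrm{Mat}_n(k[x])$ and an integer $b$, with $d<b\le d+1+2n^3p$, having the following properties. Put $B=T_0[\bar A]$ and $\mathcal DX=\delta X-AX+XB$.

1. The equations
$$\mathcal D^{2n-1}X\equiv0\pmod{x^b},\qquad \bar X=T_0\tag{3}$$
have a solution $X\in\mathrm{Mat}_n(R)$. Every solution, truncated modulo $x^{d+1}$, is a matrix $T$ as in Theorem A.
2. The congruence in (3) is a square linear system over $\mathcal O$ of size $N\le4n^5p$. One can form and solve (3) with $O(nN^3)$ ring operations and inversions of units in $\mathcal O$. Only constant terms are ever tested for zero.
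3. $T_0$, $b$ and this linear system depend only on $x^pA$ modulo $x^{5n^3p}$.

**Corollary C.** Consider any system (1), and put $d_i=2n^2p_i$.

1. *(Moser's criterion.)* Let $A_i=x_i^{-p_i}(A_{i,0}+A_{i,1}x_i+\cdots)$, with $p_i\ge1$ and $r=\operatorname{rank}A_{i,0}>0$. A compatible transformation lowers the Moser rank of $A_i$ if and only if
$$x_i^{r}\det(\lambda I+A_{i,0}/x_i+A_{i,1})\big|_{x_i=0}$$
vanishes identically in $\lambda$.
2. *(Simultaneous reduction.)* Applying Theorem B once for each variable with $p_i\ge1$ gives a compatible $T\in\mathrm{Mat}_n(R)$ such that every $T[A_i]$ is minimal and $x_1^{d_1}\cdots x_m^{d_m}T^{-1}\in\mathrm{Mat}_n(R)$.
3. *(Precision.)* Let $N_i\ge\max(1,5n^3p_i)$. The matrices $x_i^{p_i}A_i$ modulo $(x_1^{N_1},\dots,x_m^{N_m})$ determine this $T$ and all $x_i^{p_i}T[A_i]$ modulo $(x_1^{N_1-d_1},\dots,x_m^{N_m-d_m})$.
4. If the $A_i$ are rational, or convergent when $k=\mathbb C$, then so is $T$.

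**Theorem D.** There is a system (1) with $m=n=3$ such that:

1. $A_1$ has Poincaré rank $1$, and a compatible transformation makes it zero.
2. The column module of its leading coefficient is not free.
3. No sequence of compatible steps, each in $GL_3(R)$ or a shearing in $x_1$, lowers its Poincaré rank.

Thus the freeness hypothesis can fail, and the step-by-step form of the bivariate theorem is false in three variables.

The bound $d$ is optimal up to a factor $O(n)$. To see this, take $m=1$ and $A=x^{-p}J$, with $J$ an upper triangular nilpotent Jordan block. All slopes vanish, so $TR^n$ must be stable under $\nabla=\delta-A$. The first coordinate of $\nabla^{n-1}(x^de_n)$ is $\pm x^{d-(n-1)p}$. Hence $x^dR^n\subset TR^n\subset R^n$ forces $d\ge(n-1)p$.

**Method.** The spectral projectors of $\nabla_i$ have no denominators in the other variables. Outside a set of eigenvalues that has bounded size and is visible on the axis, they also preserve the given lattice. Their images are then direct summands, and we assemble the new lattice from these summands.

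## 2. Levelt bases

This section adapts classical one-variable ideas of Levelt [L1, L2]. Put

$$s=n!,\qquad t=x^{1/s},\qquad \theta=t\,\frac{d}{dt}=s\delta,\qquad D=\theta-sA .$$

We use the following form of the Hukuhara–Turrittin–Levelt theorem [L2].

> Let $E$ be algebraically closed of characteristic zero and $A\in\mathrm{Mat}_n(E((x)))$. Then $E((t))^n$ has a basis in which the matrix of $D$ is block diagonal, with blocks $\omega_\alpha I+N_\alpha$. The $\omega_\alpha\in E[t^{-1}]$ are pairwise incongruent modulo $\mathbb Z$, and the $N_\alpha$ are nilpotent matrices over $E$.

We call this a *Turrittin basis*.

More generally, let $E$ be a field of characteristic zero and $S$ an integral domain containing $E$. Let $M$ be a finite free $S((t))$-module with an additive operator $D$ satisfying $D(fu)=\theta(f)u+fDu$.

A basis $(e_l)$ is a **Levelt basis with weights $\omega_l\in E[t^{-1}]$** if

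$$De_l=\omega_le_l+\sum_h a_{hl}\,t^{\omega_l-\omega_h}e_h,\tag{4}$$

where $a=(a_{hl})$ is a nilpotent matrix over $S$ and $a_{hl}=0$ unless $\omega_l-\omega_h\in\mathbb Z_{\ge0}$. Its span $\Lambda=\bigoplus S[[t]]e_l$ is a **Levelt lattice**. A Turrittin basis is a Levelt basis.

Give the monomial $t^je_l$ the weight $\omega_l+j$. For $\omega\in E[t^{-1}]$, let $M_\omega$ be the $S$-span of the monomials of weight $\omega$. Let $\pi_\omega:M\to M_\omega$ delete all other monomials. Then

$$t\pi_\omega=\pi_{\omega+1}t,\qquad \pi_\omega\Lambda\subset\Lambda,\qquad u=\sum_\omega\pi_\omega u,$$

where the sum converges $t$-adically.

For $\varphi\in t^{-1}E[t^{-1}]$, let $M^\varphi$ and $\Lambda^\varphi$ be the parts of $M$ and $\Lambda$ spanned by the $e_l$ with $\omega_l-\varphi\in E$. By (4), $D-\varphi$ preserves every $t^j\Lambda^\varphi$.

**Lemma 1.** Suppose $a^\nu=0$. Then $(D-\omega)^\nu M_\omega=0$. The operator $D-\omega$ is bijective on $\ker\pi_\omega$, and its inverse preserves $t^j\Lambda\cap\ker\pi_\omega$ for every $j$.

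Consequently $M_\omega$ and $\ker\pi_\omega$ are the kernel and image of all large powers of $D-\omega$. In particular, $\pi_\omega$ does not depend on the Levelt basis.

*Proof.* Work in one $M^\varphi$. Suppose first that $\omega-\varphi$ has a pole of order $r>0$. Then $t^r(D-\omega)$ acts on every $t^j\Lambda^\varphi/t^{j+1}\Lambda^\varphi$ as a nonzero scalar in $E$. So $D-\omega$ maps $t^j\Lambda^\varphi$ bijectively onto $t^{j-r}\Lambda^\varphi$.

Suppose next that $\omega-\varphi\in E$. Then $t^j\Lambda^\varphi$ is the product of its intersections with the $M_{\omega+\lambda}$, for $\lambda\in E$. Each intersection is stable under $D-\omega$. On $M_{\omega+\lambda}$ this operator is $\lambda$ plus a diagonal block of $a$, the blocks being indexed by the classes of weights modulo $\mathbb Z$. It is therefore invertible on the intersection if $\lambda\ne0$, and its $\nu$-th power vanishes if $\lambda=0$. ∎

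The rank of $M_\omega$ is the number of $l$ with $\omega_l\equiv\omega \pmod{\mathbb Z}$. So the weights are intrinsic modulo $\mathbb Z$. The slopes are their pole orders in $t$, divided by $s$.

**Homomorphisms.** Let $M,M'$ have rank $n$ and Levelt bases $(e_h),(e'_l)$, with weights $\omega_h,\mu_l$ and matrices $a,a'$. Equip $\mathrm{Hom}(M',M)$ with the operator $U\mapsto DU-UD'$.

The elementary maps $e'_l\mapsto e_h$ form a Levelt basis with weights $\omega_h-\mu_l$. Its nilpotent matrix is $a\otimes1-1\otimes a'^{\mathsf T}$, whose $(2n-1)$-st power is zero. Comparing weights gives

$$(\pi_0U)e'_l=\pi_{\mu_l}(Ue'_l).\tag{5}$$

**Lemma 2.** Let $E$ be algebraically closed, $A\in x^{-p}\mathrm{Mat}_n(E[[x]])$ and $L=E[[t]]^n$. There is a Levelt lattice $\Lambda$ with

$$x^{(n-1)p}L\subset\Lambda\subset L .$$

Moreover, (2) holds.

*Proof.* A Turrittin basis gives a full flag of $D$-stable subspaces. Choose a basis $(v_l)$ of $L$ adapted to this flag. In it the matrix of $D$ is upper triangular, with entries in $x^{-p}E[[t]]$.

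Put $g_l=x^{(l-1)p}v_l$, and let $\Lambda$ be the span of the $g_l$. The required inclusions hold, and in this basis the off-diagonal entries have no poles. After multiplying each $g_l$ by a unit of $E[[t]]$, we may assume that the diagonal entries are elements $\omega_l\in E[t^{-1}]$.

Suppose that $e_1,\dots,e_{l-1}$ is a Levelt basis of the lattice $\Lambda'$ spanned by $g_1,\dots,g_{l-1}$. The vector $w=(D-\omega_l)g_l$ lies in $\Lambda'$. By Lemma 1,

$$w=\pi_{\omega_l}w+(D-\omega_l)v\qquad\text{for some }v\in\Lambda'.$$

Then $e_l=g_l-v$ satisfies $(D-\omega_l)e_l=\pi_{\omega_l}w$. This is (4), with $a$ strictly upper triangular. By induction, $\Lambda$ is a Levelt lattice.

Finally, $s\,\iota_j(A)=\dim_E(L+x^jDL)/L$ can be computed from minors in the basis $(v_l)$. There the matrix of $D$ is triangular, and its diagonal entries have the same polar parts as the $\omega_l$. The principal minor on the indices with $\sigma_l>j$ gives (2). ∎

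**Lemma 3.** Let $(e_l)$ be a Levelt basis for $D$ with lattice $\Lambda$, and let $W\in t^r\mathrm{End}(\Lambda)$ with $r\ge1$. There is $u\in1+t^r\mathrm{End}(\Lambda)$ such that $(ue_l)$ is a Levelt basis for $D+W$ with the same weights.

*Proof.* Lemma 1, applied to $\mathrm{End}(M)$, gives $W=\pi_0W+[D,Z]$ with $Z\in t^r\mathrm{End}(\Lambda)$. Hence

$$(1-Z)^{-1}(D+W)(1-Z)=D+\pi_0W+W',\qquad W'\in t^{2r}\mathrm{End}(\Lambda).$$

Adding $\pi_0W$ changes only the $a_{hl}$ with $\omega_l-\omega_h\ge r$. The matrix $a$ is block triangular with respect to the weights, and its diagonal blocks are unchanged, so it remains nilpotent. Thus $(e_l)$ is a Levelt basis for $D+\pi_0W$.

Now iterate. The correction $\pi_0W$ vanishes once $r$ is large, and the product of the factors $1-Z$ converges. ∎

## 3. The projectors have no denominators

Return to (1), with $i$ fixed. Put $M=\mathcal O((t))^n$ and $L=\mathcal O[[t]]^n$. Write $M_F,L_F$ and $\bar M,\bar L$ for the corresponding modules with coefficients in $F$ and in $k$.

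The results of this section are forms of the known formal decomposition with parameters; compare [CG, EL, BV, An]. We give direct proofs.

**Lemma 4.** The weights of $M_F$ lie in $k[t^{-1}]$.

*Proof.* Let $i'\ne i$. Extend $\partial=\delta_{i'}$ to $F$, and then coefficientwise to $F((t))$. The operator $\nabla_{i'}$ preserves $L_F$, because $A_{i'}$ has no pole in $x$.

In a Turrittin basis write $D=\theta+C$ and $\nabla_{i'}=\partial+G$. Integrability gives $\theta G+[C,G]=\partial C$. For $\alpha\ne\beta$ this reads

$$\theta G_{\alpha\beta}+(\omega_\alpha-\omega_\beta)G_{\alpha\beta}+N_\alpha G_{\alpha\beta}-G_{\alpha\beta}N_\beta=0 .$$

Since $\omega_\alpha-\omega_\beta\notin\mathbb Z$, the lowest term in $t$ shows that $G_{\alpha\beta}=0$. On the diagonal block of size $n_\alpha$, taking traces gives

$$\theta(\operatorname{tr}G_{\alpha\alpha})=n_\alpha\,\partial\omega_\alpha .$$

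The intersection of $L_F$ with this block is a $\nabla_{i'}$-stable lattice. If $U$ is a basis matrix for it, then $\operatorname{tr}G_{\alpha\alpha}+\partial(\det U)/\det U$ has no pole. The second term has no pole because $\partial t=0$. Therefore $\partial\omega_\alpha\in tF[[t]]\cap F[t^{-1}]=0$.

The common constants of the $\delta_{i'}$ in $\operatorname{Frac}\mathcal O$ are $k$. The same holds in $F$, since the minimal polynomial of a constant has constant coefficients. ∎

**Proposition 5.** Every projector $\pi_\omega$ of $M_F$ preserves $M$. Moreover, $M$ has a Levelt basis over $\mathcal O$ with weights in $k[t^{-1}]$.

*Proof.* The $k((t))$-subspace $M\subset M_F$ is $t$-adically closed and $D$-stable. Fix a Levelt lattice $\Lambda$ in $M_F$.

We first show that the components $u^\varphi\in M_F^\varphi$ of any $u\in M$ lie in $M$, by induction on the number of nonzero components. Suppose there are at least two, and fix one $\varphi_0$ that occurs. Let $r\ge1$ be the largest pole order of $\varphi-\varphi_0$ among the $\varphi$ that occur.

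By Lemma 4, the operator $\Psi=t^r(D-\varphi_0)$ preserves $M$. For each $\varphi$ that occurs, it acts on all quotients $t^j\Lambda^\varphi/t^{j+1}\Lambda^\varphi$ as one scalar $\lambda_\varphi\in k$. We have $\lambda_{\varphi_0}=0$, and some $\lambda_\varphi$ is nonzero.

Choose $g_N\in k[X]$ congruent to $1$ modulo $X^N$, and to $0$ modulo $(X-\lambda_\varphi)^N$ whenever $\lambda_\varphi\ne0$. Then

$$g_N(\Psi)u\longrightarrow\sum_{\lambda_\varphi=0}u^\varphi\qquad(N\to\infty).$$

This partial sum and its complement therefore lie in $M$, and the induction hypothesis applies to both.

Now let $u\in M\cap t^j\Lambda^\varphi$. The operator $D-\varphi$ acts on the finite-dimensional space $t^j\Lambda^\varphi/t^{j+N}\Lambda^\varphi$ with eigenvalues in $k$. Its spectral projectors there are induced by the $\pi_\omega$, and they are polynomials in $D-\varphi$ over $k$. So $\pi_\omega u$ is a limit of elements of $M$, and lies in $M$.

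Put $M_\omega=\pi_\omega M$. For large $j$, the projector $\pi_\omega$ induces an idempotent of the finite free $\mathcal O$-module $t^{-j}L/t^jL$, with image isomorphic to $M_\omega$. Since $\mathcal O$ is local, $M_\omega$ is free. Also $M_\omega\otimes F=(M_F)_\omega$.

Choose an $\mathcal O$-basis of $M_{\omega_\alpha}$ for each Turrittin weight $\omega_\alpha$. This gives $n$ vectors. The expansion $u=\sum\pi_\omega u$ shows that they generate $M$ over $\mathcal O((t))$, so they form a basis. It is a Levelt basis because $D-\omega_\alpha$ is nilpotent on $M_{\omega_\alpha}$. ∎

This basis reduces to a Levelt basis of $\bar M$. Hence **the projectors commute with reduction modulo $\mathfrak m$**, and $\bar M_\omega=M_\omega/\mathfrak mM_\omega$. In particular, $A$ and $\bar A$ have the same slopes.

## 4. Proof of Theorem A

If $p=0$, take $T=I$. Assume from now on that $p\ge1$.

### 4.1 Good weights

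For $\omega\in k[t^{-1}]$ put

$$q(\omega)=\dim_k(\bar L\cap\bar M_\omega).$$

Along each class $\omega+\mathbb Z$, the function $q$ is nondecreasing and goes from $0$ to $\dim\bar M_\omega$. So there are at most $n$ *jumps*, meaning weights $\omega$ with $q(\omega)>q(\omega-1)$.

Put $c=nps$, so that $t^c=x^{np}$. Call $\omega$ **good** if $q(\omega-c)=q(\omega+c)$, and **bad** otherwise. Each jump makes $2c$ consecutive weights bad. There are therefore at most $2nc$ bad weights, and they depend only on $\bar A$.

**Lemma 6.** If $\omega$ is good, then

$$\pi_\omega(x^{-1}L)=\pi_\omega L=L\cap M_\omega .$$

This module is a direct summand of $M_\omega$ and is stable under $D-\omega$.

*Proof.* Take $\Lambda\subset L_F$ from Lemma 2. We have $t^cL_F\subset\Lambda$ and $x^{-1}L_F\subset t^{-c}\Lambda$. With $V=(M_F)_\omega$, it follows that

$$\pi_\omega(t^cL_F)\subset\Lambda\cap V\subset L_F\cap V\subset\pi_\omega(x^{-1}L_F)\subset t^{-c}L_F\cap V.\tag{6}$$

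For large $j$, consider the maps of finite free $\mathcal O$-modules

$$\pi_\omega:t^cL/t^jL\to M_\omega,\qquad M_\omega\to t^{-j}L/t^{-c}L .$$

Over $F$, the image of the first is the first space in (6), and the kernel of the second is the last space in (6).

Modulo $\mathfrak m$, the image of the first contains $t^c\bar L\cap\bar M_\omega$, of dimension $q(\omega-c)$. The kernel of the second becomes $t^{-c}\bar L\cap\bar M_\omega$, of dimension $q(\omega+c)$.

The rank of a matrix cannot increase on reduction. So the first space in (6) has dimension at least $q(\omega-c)$, and the last has dimension at most $q(\omega+c)$. Since $\omega$ is good, all five spaces coincide.

The asserted equalities now follow from Proposition 5 and $L_F\cap M=L$. Stability under $D-\omega$ follows from that of $\Lambda\cap V$.

Finally, $\pi_\omega$ restricts to an idempotent of $L$, and $L$ is an $\mathcal O$-direct summand of $M$. So $L\cap M_\omega$ is a direct summand of $M$, and hence of $M_\omega$. ∎

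### 4.2 The lattice

Let $j(\omega)$ be the least integer $j\ge0$ such that $\omega-j$ is good. Then $j(\omega)\le2nc=sd$. Define

$$P_\omega=t^{j(\omega)}L\cap M_\omega=\pi_\omega(t^{j(\omega)}L),\qquad P=\{u\in M:\ \pi_\omega u\in P_\omega\text{ for all }\omega\}.$$

The two descriptions of $P_\omega$ agree by Lemma 6. The same lemma shows that $P_\omega$ is a $(D-\omega)$-stable direct summand of $M_\omega$.

**Proposition 7.**

1. $P$ has a Levelt basis $f_1,\dots,f_n$ over $\mathcal O$, whose weights $\mu_1,\dots,\mu_n$ are good.
2. $x^dL\subset P\subset L$.
3. $P$ is stable under $x_{i'}^{p_{i'}}\nabla_{i'}$ for every $i'\ne i$.
4. The reduction $\bar P$ is the lattice obtained by the same construction from $\bar A$.

*Proof.* (1) We have $j(\omega)\le j(\omega-1)+1$, with equality if $\omega$ is bad. Thus $tP_{\omega-1}\subset P_\omega$, with equality if $\omega$ is bad. Both modules are direct summands of $M_\omega$. We can therefore write

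$$P_\omega=tP_{\omega-1}\oplus C_\omega,$$

where $C_\omega$ is free, and is zero for bad $\omega$.

In each class modulo $\mathbb Z$, we have $P_\omega=0$ far to the left and $P_\omega=M_\omega$ far to the right. Hence

$$P_\omega=\bigoplus_{j\ge0}t^jC_{\omega-j},\qquad M_\omega=\bigoplus_{j\in\mathbb Z}t^jC_{\omega-j}.$$

Bases of the $C_\omega$ together give $n$ vectors $f_l\in M_{\mu_l}$ with each $\mu_l$ good. By the expansion $u=\sum\pi_\omega u$, they form a basis of $M$ over $\mathcal O((t))$ and of $P$ over $\mathcal O[[t]]$. They satisfy (4) because $D-\omega$ preserves $P_\omega$ and is nilpotent on $M_\omega$.

(2) This follows from $\pi_\omega(t^{sd}L)\subset P_\omega\subset L$.

(3) The operator $x_{i'}^{p_{i'}}\nabla_{i'}$ is $k((t))$-linear, preserves $L$, and commutes with $D$. It therefore preserves every $M_\omega$ and every $t^jL$, and so every $P_\omega$. It maps each $f_l$ into $P$, and the Leibniz rule gives the claim.

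(4) The reduction of $P_\omega$ is $\pi_\omega(t^{j(\omega)}\bar L)$, and $j(\omega)$ depends only on $\bar A$. ∎

### 4.3 Removing the ramification

The group $\Gamma$ of $s$-th roots of unity acts on $M$ by $t\mapsto\zeta t$. It preserves $L$ and commutes with $D$. By Lemma 1 it permutes the projectors. It therefore preserves $q$, the set of good weights, and $P$.

It also preserves the span $P_{(\sigma)}$ of the $f_l$ of slope $\sigma$. Indeed, this span consists of the $u\in P$ with $\pi_\omega u=0$ for all $\omega$ of other slopes.

Each $P_{(\sigma)}$ has a basis of $\Gamma$-eigenvectors. To obtain one, decompose $P_{(\sigma)}/tP_{(\sigma)}$ into eigenspaces, which are free over $\mathcal O$, and lift their bases by averaging. Let $g_1,\dots,g_n$ be the resulting basis of $P$. Choose $0\le\alpha_l<s$ so that $t^{\alpha_l}g_l$ is invariant.

The vectors $t^{\alpha_l}g_l$ form an $R$-basis of

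$$Q=P^\Gamma=P\cap\mathcal O((x))^n,$$

and their reductions form a basis of $\bar Q=\bar P^\Gamma$. We have

$$x^dR^n\subset Q\subset R^n,\qquad \bar P\subset x^{-1}k[[t]]\,\bar Q.\tag{7}$$

Since $x^{d+1}R^n\subset xQ$, a basis of $Q$ remains a basis after truncation modulo $x^{d+1}$. Let $T$ be the matrix of any such truncated basis. Then $\deg_xT\le d$ and $x^dT^{-1}\in\mathrm{Mat}_n(R)$.

### 4.4 Minimality

We may compute $\iota_j(T[A])$ in the basis $(t^{\alpha_l}g_l)$, one slope block at a time. Let the block of slope $\sigma$ have size $n_\sigma$, and let $G$ be the matrix of $D$ on it in the basis $(g_l)$.

By (4), $x^\sigma G$ has entries in $\mathcal O[[t]]$, and it is invertible over this ring if $\sigma>0$. With $\alpha=\mathrm{diag}(\alpha_l)$, the matrix in the invariant basis is

$$C=t^{-\alpha}(G+\alpha)t^{\alpha}.$$

Its entries lie in $\mathcal O((x))$. Conjugation by $t^\alpha$ changes orders in $x$ by less than $1$.

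- If $\sigma\le j$, the entries of $x^jC$ have integral order greater than $-1$. They have no poles, so $\iota_j(C)=0$.
- If $\sigma>j$, the same argument shows that $(x^jC)^{-1}$ has no poles. So $\iota_j(C)$ is the pole order of $\det(x^jC)$, which is $n_\sigma(\sigma-j)$.

Summing over the blocks gives equality in (2). The same computation holds modulo $\mathfrak m$. This proves part 2 of Theorem A.

### 4.5 Compatibility

Let $i'\ne i$. The operator $x_{i'}^{p_{i'}}\nabla_{i'}$ preserves $P$ and commutes with $\Gamma$, so it preserves $Q$. Thus $T[A_{i'}]\in x_{i'}^{-p_{i'}}\mathrm{Mat}_n(R)$. Moreover,

$$T\in GL_n(R[1/x])\subset GL_n(F_{i'}[[x_{i'}]]),$$

so all the numbers $\iota_j(A_{i'})$ are unchanged.

Finally, $T[A]$ has entries in $R[1/x]$, and by minimality its Poincaré rank does not exceed that of $A$. This proves Theorem A. ∎

## 5. Proofs of Theorem B and Corollary C

### 5.1 The data on the axis

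Let $T_0$ be a basis matrix of $\bar Q$ of degree at most $d$, chosen by a fixed rule from $\bar Q$. By §4.4, the matrix $B=T_0[\bar A]$ has pole order at most $p$.

Let $b>d$ be the least integer such that all the weights $\mu_l-sb$ are good. A pair consisting of an index $l$ and a jump excludes at most $2c/s=2np$ values of $b$. Hence $b\le d+1+2n^3p$.

By Proposition 7(4), these data depend only on $\bar A$. They are obtained by linear algebra over $k$ from a Turrittin basis of $\bar A$, which the classical univariate algorithms compute to any order (see [Ba]). The operation count in Theorem B does not include this univariate step.

### 5.2 The operator $\mathcal D$

Put $H=\mathrm{Mat}_n(R)$ and $\nu=2n-1$. For $X\in\mathrm{Mat}_n(\mathcal O((t)))$, write $X=UT_0$. Then

$$s\,\mathcal DX=(DU-U\bar D)\,T_0 .$$

So $s\mathcal D$ is identified with the operator on homomorphisms from $(\mathcal O((t))^n,\bar D)$ to $(M,D)$. These two modules have Levelt bases $(\bar f_l)$ and $(f_l)$. The corresponding Levelt lattice of homomorphisms is

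$$\mathcal P=\{X:\ XT_0^{-1}\bar f_l\in P\text{ for all }l\}.$$

Let $\Pi$ be its projector of weight $0$. By Lemma 1, $\mathcal D^\nu\Pi=0$, and $\mathcal D$ has an inverse on $\ker\Pi$ that preserves $\mathcal P\cap\ker\Pi$. Both $\Pi$ and this inverse commute with $\Gamma$ and with reduction modulo $\mathfrak m$.

We need three facts.

**(i)** *If $X\in\mathcal P$ has entries in $\mathcal O((x))$, its columns lie in $Q$. In particular, $X\in H$.*

Indeed, $U$ maps $\bar P$ into $P$, and the columns of $T_0$ lie in $\bar P$.

**(ii)** $x^{d+1}H\subset\mathcal P$.

For $X\in H$, (7) gives $U\bar f_l\in x^{-1}L$. Now use $x^dL\subset P$.

**(iii)** $\Pi H\subset\mathcal P$ *and* $\Pi(x^bH)\subset x^bH$.

For $X\in H$, formula (5) and Lemma 6 give

$$(\pi_0U)\bar f_l\in\pi_{\mu_l}(x^{-1}L)=L\cap M_{\mu_l}=P_{\mu_l}.$$

For $X\in x^bH$ they give

$$(\pi_0U)\bar f_l\in x^b\pi_{\mu_l-sb}(x^{-1}L)\subset x^bL .$$

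In the second case, the columns of $\Pi X=(\pi_0U)T_0$ lie in $x^bL$ and are $\Gamma$-invariant. This proves (iii).

### 5.3 Proof of Theorem B

**Part 1.** Let $X\in H$ solve (3). By (ii), $\mathcal D^\nu X\in\mathcal P\cap\ker\Pi$. Hence

$$X-\Pi X=\mathcal D^{-\nu}\mathcal D^\nu X\in\mathcal P .$$

By (iii), $X\in\mathcal P$, and by (i) its columns lie in $Q$. They reduce to a basis of $\bar Q$. Their coordinate matrix in a basis of $Q$ is therefore invertible modulo $\mathfrak m$, and hence invertible over $R$. So they form a basis of $Q$, and §4 applies to their truncation.

For existence we prove a stronger statement:

$$\text{every solution of }\bar{\mathcal D}^{\nu}X_0\equiv0\ (\mathrm{mod}\ x^b)\text{ in }\bar H\text{ lifts to a solution of }\mathcal D^{\nu}X\equiv0\ (\mathrm{mod}\ x^b)\text{ in }H.\tag{8}$$

Put $Z_0=\bar{\mathcal D}^\nu X_0$. Regard $X_0$ and $Z_0$ as elements of $H$ through $k\subset\mathcal O$, and set

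$$X=\Pi X_0+\mathcal D^{-\nu}(1-\Pi)Z_0 .$$

By (iii) and (ii), $(1-\Pi)Z_0\in x^bH\subset\mathcal P$. So $X\in\mathcal P$, and $X\in H$ by (i). We have $\mathcal D^\nu X=(1-\Pi)Z_0\in x^bH$, and

$$\bar X=\bar\Pi X_0+(1-\bar\Pi)X_0=X_0 .$$

This proves (8). Since $\bar{\mathcal D}T_0=0$, the equations (3) are solvable.

**Part 2.** Put $K=b+\nu p$. For $n\ge2$,

$$K\le2p(n^3+n^2+n)\le4n^3p,\qquad K+d\le2pn(n+1)^2\le5n^3p .$$

The operator $\mathcal D$ lowers orders in $x$ by at most $p$. So $\mathcal D^\nu$ induces a map

$$\Phi:H/x^KH\longrightarrow x^{-\nu p}H/x^bH$$

between free $\mathcal O$-modules of rank $N=n^2K$. Its matrix is a product of $\nu$ matrices of size $N$. They involve only $x^pA$ and $x^pB$ modulo $x^K$.

Row and column elimination with unit pivots brings $\Phi$ to the form $\mathrm{diag}(I,\Phi')$, with $\Phi'\equiv0 \pmod{\mathfrak m}$. By (8), $\ker\Phi$ surjects onto $\ker\bar\Phi$. Thus $\ker\Phi'$ surjects onto the reduction of the whole source of $\Phi'$. Nakayama's lemma gives $\Phi'=0$, so this vanishing never needs to be tested.

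Elimination therefore yields a basis of $\ker\Phi$ that reduces to a basis of $\ker\bar\Phi$. Express $T_0$ in the reduced basis and take the same combination over $\mathcal O$. This solves (3) within the stated number of operations.

**Part 3.** Change $x^pA$ by an element of $x^{5n^3p}H$. Let $\Lambda\subset\bar L$ be the lattice of Lemma 2 for $\bar A$. The operator $\bar D$ changes by an element of $x^{5n^3p-np}\mathrm{End}(\Lambda)$. By Lemma 3, the new projectors on $\bar M$ are $u\pi_\omega u^{-1}$, where

$$u\in1+x^{5n^3p-(2n-1)p}\,\mathrm{End}(\bar L)\subset1+x^{d+1}\mathrm{End}(\bar L).$$

Since $u\bar L=\bar L$, the function $q$ and the weights $\mu_l$ are unchanged. The lattice $\bar P$ is replaced by $u\bar P$, which equals $\bar P$ because $x^{d+1}\bar L\subset x\bar P$.

So $T_0$ and $b$ are unchanged. The matrix $x^pB$ changes by a multiple of $x^{5n^3p-d}$, and hence of $x^K$. Thus $\Phi$ is unchanged. ∎

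### 5.4 Proof of Corollary C

(1) We use Moser's criterion for ordinary systems [Mo], which holds over any coefficient field of characteristic zero. It says that the displayed polynomial vanishes if and only if some element of $GL_n(F_i((x_i)))$ lowers the Moser rank. If any transformation does so, then so does the compatible transformation of Theorem A, by minimality. The converse is immediate.

(2) By Theorem A(1), the step for $x_i$ changes neither the Poincaré rank nor the minimality of any other equation. Take the product of the transformations.

(3) Choose pivots by a fixed rule depending only on constant terms. Suppose that two inputs to the step for $x=x_i$ agree modulo $(I,x^{N_i})$, where $I\subset\mathfrak m$ is generated by powers of the other variables.

By Theorem B(3), they give the same $T_0$ and $b$. Their linear systems agree modulo $I$ and use the same pivot positions. So their transformations $T$ agree modulo $I$. The matrices $x^{d_i}T^{-1}$ also agree modulo $I$, since $x$ is not a zero divisor modulo $I$.

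All the derivations preserve monomial ideals. The transformed systems therefore agree modulo $(I,x^{N_i-d_i})$. Thus each step loses precision only in its own variable, and the claim follows by induction.

(4) Elimination with unit pivots stays in the local ring of rational functions regular at the origin, or in the ring of convergent series. ∎

## 6. Proof of Theorem D

Write $x,y,z$ for the variables and $E_{hl}$ for the matrix units. Put $J=E_{12}+E_{23}$. The system with matrices $(J^2/x,\,-J/y,\,-J/z)$ is integrable. Apply the transformation

$$G=\begin{pmatrix}1/y&0&0\\ z/y&1&0\\0&y&z\end{pmatrix}.$$

With $w=z/y$ and $v=y/z$, the result is the integrable system

$$A_1=\frac Nx,\qquad N=\begin{pmatrix}0&y^2&yz\\0&-yz&-z^2\\0&y^2&yz\end{pmatrix}=\begin{pmatrix}y\\-z\\y\end{pmatrix}\begin{pmatrix}0&y&z\end{pmatrix},$$

$$A_2=\begin{pmatrix}1-w&-1&0\\w^2&w-1&-w\\-w&-1&1\end{pmatrix},\qquad A_3=\begin{pmatrix}-1&-v&0\\0&1-v&-1\\0&v^2-v&v-1\end{pmatrix}.$$

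It has the form (1), with Poincaré ranks $(1,2,2)$.

(1) We have $N^2=0$, and integrability shows that $N$ commutes with $\nabla_2$ and $\nabla_3$. So $T=I-N/x$ transforms $(A_1,A_2,A_3)$ into $(0,A_2,A_3)$.

(2) The column module of $N$ is isomorphic to the ideal $(y,z)\subset k[[y,z]]$, which is not free.

(3) Let $U\in GL_3(R)$ and $S=\mathrm{diag}(x^{\alpha_1},x^{\alpha_2},x^{\alpha_3})$. We claim that if $US$ is compatible, then $S$ is scalar.

Suppose not. After multiplying $S$ by a power of $x$, we may assume that $\min\alpha_l=0$. Both $R^3$ and $USR^3$ are stable under $x\nabla_1$, $y^2\nabla_2$ and $z^2\nabla_3$. Let $W$ be the image of $USR^3$ in $R^3/xR^3=k[[y,z]]^3$. It is a direct summand of rank $1$ or $2$, stable under $N$, $y^2\nabla_2$ and $z^2\nabla_3$.

Modulo $y$, the operators $N$ and $y^2\nabla_2$ become $-z^2E_{23}$ and $-z^2E_{21}$. Since $W/yW$ is a direct summand of $k[[z]]^3$, it is stable under $E_{23}$ and $E_{21}$.

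Modulo $z$, the operators $N$ and $z^2\nabla_3$ become $y^2(E_{12}+E_{32})$ and $-y^2E_{32}$. In the same way, $W/zW$ is stable under $E_{12}$ and $E_{32}$.

The fibre of $W$ at the origin is thus a proper nonzero subspace of $k^3$ stable under $E_{12},E_{21},E_{23},E_{32}$. These matrices generate $\mathrm{Mat}_3(k)$, a contradiction. This proves the claim.

By induction, every sequence of compatible steps of the stated kinds has product $x^aU$, with $a\in\mathbb Z$ and $U\in GL_3(R)$. Such a product only conjugates the leading coefficient $N$, so the Poincaré rank in $x$ remains $1$. ∎
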